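\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{mathrsfs}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\widehat{\mathcal{C}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\yon}{\mathbf{y}}
\newcommand{\cle}{\preccurlyeq}
\newcommand{\bigmeet}{\bigcurlywedge}
\newcommand{\dimp}{\mathbin{\dot{\to}}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\csem}[1]{\langle\mskip-4mu\langle#1\rangle\mskip-4mu\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cyc}{Cyc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
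\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{Completeness of implicative algebras\\ over base toposes without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a tripos over an elementary topos is implicative exactly
  when it is regular. Among the presheaf toposes with finitely many
  sieves on each object, we determine those over which every tripos is
  implicative. They include the topos of trees and the presheaves on any
  finite poset.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{Miq20b}, Miquel proved that his \emph{implicative
algebras}~\cite{Miq20a} are complete for triposes over $\Set$: up to
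isomorphism, they induce all of them. Triposes make sense over any
topos~\cite{Pit81}, but Miquel's proof depends on the base. It builds the
algebra from finite lists, and it splits surjections by the axiom of
choice~(AC).

Here we extend the completeness theorem to bases where these tools are
missing. By an implicative algebra in a topos we mean an internal
implicative structure together with a separator made of global elements.
A tripos is \emph{regular} when substitution along every epimorphism
reflects the order. Our first result identifies the implicative triposes
over an arbitrary base.

\begin{theorem}\label{th:Regular}
  Let $\E$ be an elementary topos and $\P$ a tripos over $\E$, with a
  generic predicate on the object~$\Sigma$. Then $\P$ is implicative if
  and only if it is regular. In that case it is induced by an implicative
  algebra whose lattice is the power object $(\Pow(\Sigma),{\supseteq})$.
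\end{theorem}

No natural numbers object is needed, and no choice, either in $\E$ or in
the metatheory. When epimorphisms split, every tripos is trivially
regular, and one recovers Miquel's theorem. (For an infinite set $\Sigma$,
the algebra has $2^{|\Sigma|}$ elements, against $2^{2^{|\Sigma|}}$
in~\cite{Miq20b}.)

One might expect that regularity has to be assumed whenever choice fails
in the base. Our main result is that this is not so: the existence of a
generic predicate can force it.

\begin{theorem}\label{th:Presheaf}
  Let $\C$ be a small category with finitely many sieves on each object,
  and $\PC$ its topos of presheaves. The following are equivalent:
  \begin{enumerate}
  \item Every tripos over $\PC$ is implicative.
  \item Every quotient of a representable presheaf is projective.
  \end{enumerate}
  In particular, (1) holds whenever $\C$ is a poset whose principal ideals
  are finite.
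\end{theorem}

Miquel's theorem is the case of the one-point poset. It thus remains true,
with no hypothesis on the tripos, over the presheaves on any finite poset
and over the topos of trees $\widehat{\omega}$. It is false over
simplicial sets, and over $G$-sets for any non-trivial group~$G$.
Theorem~\ref{th:Presheaf} is proved in ZFC, by a counting argument and a
partition lemma of Erd\H{o}s--Rado type. In Section~\ref{s:Set} we return
to $\Set$, and show that the Beck--Chevalley hypothesis of~\cite{Miq20b}
can be weakened, whereas the theorem itself cannot be proved in~ZF.

Over $\Set$, triposes and implicative algebras have also been related to
evidenced frames~\cite{CMT21} and to arrow algebras~\cite{BB23}. Castro,
Cohen, Grunfeld and Miquey~\cite{CCGM26} construct triposes from evidenced
frames over any topos and study their morphisms. Closest to our subject is
the work of Frey and Streicher~\cite{FS21}. They study regular triposes,
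which are those with fibrewise quantification in the sense of
Pitts~\cite{Pit81}, and they point out that Miquel's theorem does not
extend to arbitrary bases when the separator is sought as a
subobject~\cite[\S5]{FS21}. We avoid this obstacle by using external
separators, on the model of Stekelenburg's external
filters~\cite{Ste13}; Section~\ref{ss:Internal} says when a subobject
suffices. The construction behind Theorem~\ref{th:Regular} is a shortened
form of Miquel's, and most of the new work is in the proof of
Theorem~\ref{th:Presheaf}.

\subsection{Triposes over a topos}
Throughout, $\E$ is a locally small elementary topos, and we use its
internal language to define maps and subobjects. We write $\Pos$ and $\HA$
for the categories of posets and of Heyting algebras.

\begin{definition}[Triposes~\cite{HJP80,Pit81}]\label{d:Tripos}
  A \emph{tripos over $\E$} is a functor $\P:\E^{\op}\to\HA$, whose action
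  on a map $f$ we write $f^*$, such that:
  \begin{enumerate}
  \item Each $f^*$ has a left adjoint $\exists_f$ and a right adjoint
    $\forall_f$ in $\Pos$.
  \item (Beck--Chevalley.) For each pullback square
    $g_1\circ f_1=g_2\circ f_2$ in $\E$, we have
    $$\exists_{f_1}f_2^*=g_1^*\exists_{g_2}\qquad\text{and}\qquad
      \forall_{f_1}f_2^*=g_1^*\forall_{g_2}.$$
  \item There are an object $\Sigma$ and a \emph{generic predicate}
    $\tr\in\P\Sigma$: each $p\in\P X$ is of the form
    $\sem{\sigma}:=\sigma^*\tr$ for some $\sigma:X\to\Sigma$, called a
    \emph{code} of~$p$.
  \end{enumerate}
\end{definition}

\begin{definition}[Covers]
  A map $e:X\to Y$ is a \emph{$\P$-cover} when $\exists_e\top=\top$.
\end{definition}

\begin{lemma}\label{l:Covers}
  Let $\P$ be a tripos.
  \begin{enumerate}
  \item A map $e$ is a $\P$-cover if and only if $e^*$ reflects the order.
    In that case $\forall_ee^*=\id$.
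  \item $\P$-covers are closed under composition and pullback. If
    $e\circ g$ is a $\P$-cover, then so is~$e$. Split epimorphisms are
    $\P$-covers.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1)~If $e^*p\le e^*q$, then $\top\le e^*(p\to q)$, so
  $\exists_e\top\le p\to q$. For a cover this gives $p\le q$. The converse
  follows from $e^*\top\le e^*\exists_e\top$. If $e^*$ reflects the order,
  then $p\le\forall_ee^*q$ iff $e^*p\le e^*q$ iff $p\le q$.
  (2)~Closure under pullback follows from Beck--Chevalley, and the rest
  from~(1).
\end{proof}

Thus $\P$ is regular if and only if every epimorphism is a $\P$-cover.

\subsection{Implicative algebras in a topos}\label{ss:ImpAlg}

\begin{definition}
  An \emph{implicative structure} in $\E$ is an internal complete lattice
  $(\A,{\cle})$ with a map $({\to}):\A\times\A\to\A$ which, internally, is
  antitone in its first argument and preserves all meets in its second. A
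  \emph{separator} is an upwards closed set $S\subseteq\Hom(1,\A)$ that
  contains
  $$\mathbf{K}:=\bigmeet_{a,b:\A}(a\to b\to a),\qquad
    \mathbf{S}:=\bigmeet_{a,b,c:\A}
    \bigl((a\to b\to c)\to(a\to b)\to a\to c\bigr),$$
  and contains $b$ whenever it contains $a$ and $a\to b$. An
  \emph{implicative algebra} in $\E$ is an implicative structure with a
  separator.
\end{definition}

For $\E=\Set$ this is the definition of~\cite{Miq20a}. Call a map
$a:X\to\A$ \emph{valid} when the global element
$\bigmeet a:=\bigmeet_{x:X}a(x)$ belongs to~$S$. By upwards closure, valid
maps are stable under precomposition, and all instances of the axioms K
and S are valid. Valid maps are also closed under modus ponens, because
$$\bigmeet(a\to b)~\cle~\bigmeet_{x:X}\Bigl(\bigl(\bigmeet a\bigr)\to b(x)\Bigr)
  ~=~\bigl(\bigmeet a\bigr)\to\bigl(\bigmeet b\bigr).$$
Hence the relation `$a\to b$ is valid' is a preorder on $\Hom(X,\A)$. Its
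poset reflections form a functor $\P_{\A}:\E^{\op}\to\Pos$, and the top
element of $\P_{\A}X$ is the class of valid maps. A tripos is
\emph{induced by} the algebra $\A$ when it is naturally isomorphic to
$\P_{\A}$, and it is \emph{implicative} when it is induced by some
implicative algebra in~$\E$.

\begin{fact}\label{f:ImpReg}
  Every implicative tripos is regular.
\end{fact}

\begin{proof}
  If $e:X\to Y$ is an epimorphism, then $c:Y\to\A$ and $c\circ e$ have the
  same image, hence the same meet. Apply this to $c=(a\to b)$.
\end{proof}

\section{Representing a regular tripos}\label{s:Regular}

Let $\P$ be a regular tripos over $\E$, with generic predicate
$\tr\in\P\Sigma$. We put $\A:=\Pow(\Sigma)$ and order it by $a\cle b$ iff
$a\supseteq b$. This is an internal complete lattice whose meets are
unions.

\subsection{Using sets of codes as propositions}
For $a:X\to\A$, let $M_a:=\{(\xi,x)\mid\xi\in a(x)\}$, with projections
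$\xi_a:M_a\to\Sigma$ and $m_a:M_a\to X$. We decode $a$ as
$$\csem{a}~:=~\forall_{m_a}\sem{\xi_a}~\in~\P X.$$
For $f:X'\to X$, the map $m_{a\circ f}$ is the pullback of $m_a$ along
$f$, so $\csem{a\circ f}=f^*\csem{a}$ by Beck--Chevalley. Regularity is
used only in the next lemma, which is the usual argument for fibrewise
quantification (compare~\cite[\S4]{FS21} and~\cite[\S2.3]{Miq20b}).

\begin{lemma}\label{l:Image}
  Given $f:Z\to X$ and $\sigma:Z\to\Sigma$, define
  $a(x):=\{\sigma(z)\mid f(z)=x\}$. Then $\csem{a}=\forall_f\sem{\sigma}$.
\end{lemma}

\begin{proof}
  The map $q:=\langle\sigma,f\rangle:Z\to M_a$ is an epimorphism, hence a
  $\P$-cover. By Lemma~\ref{l:Covers},
  $\forall_f\sem{\sigma}=\forall_{m_a}\forall_q\,q^*\sem{\xi_a}
  =\forall_{m_a}\sem{\xi_a}$.
\end{proof}

\begin{proposition}\label{p:Decode}
  Let $a,b:X\to\A$, and write $1_X$ for the map $X\to1$.
  \begin{enumerate}
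  \item The map $\csem{\_}:\Hom(X,\A)\to\P X$ is surjective.
  \item If $a\cle b$, then $\csem{a}\le\csem{b}$.
  \item $\csem{\bigmeet a}=\forall_{1_X}\csem{a}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1)~By Lemma~\ref{l:Image} with $f=\id$, the map
  $x\mapsto\{\sigma(x)\}$ decodes to $\sem{\sigma}$.

  (2)~Let $i:M_b\to M_a$ be the inclusion. Then
  $\csem{b}=\forall_{m_a}\forall_i\,i^*\sem{\xi_a}\ge\csem{a}$.

  (3)~The union $\bigmeet a$ is the image of $\xi_a$. By
  Lemma~\ref{l:Image}, it decodes to
  $\forall_{1_X}\forall_{m_a}\sem{\xi_a}$.
\end{proof}

\subsection{Defining the implication}
Take a code $\varphi:\A\to\Sigma$ of $\csem{\id_{\A}}$, and a code
$({\dimp}):\Sigma\times\Sigma\to\Sigma$ of $\sem{\pi}\to\sem{\pi'}$, where
$\pi,\pi'$ are the two projections. By substitution,
$$\sem{\varphi\circ a}=\csem{a}\qquad\text{and}\qquad
  \sem{\sigma\dimp\tau}=\sem{\sigma}\to\sem{\tau}$$
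for all $a:X\to\A$ and $\sigma,\tau:X\to\Sigma$. We define
$$a\to b~:=~\{\varphi(s)\dimp\xi\mid s:\A,~a\subseteq s,~\xi\in b\}.$$
The idea of ranging over all supersets of $a$ comes
from~\cite[\S3.2]{Miq20b}. There the pairs are stored as formal atoms;
here they are evaluated in $\Sigma$ at once.

Enlarging $a$ shrinks the set $a\to b$, and $a\to b$ commutes with unions
in~$b$. So $(\A,{\cle},{\to})$ is an implicative structure.

\begin{proposition}\label{p:Imp}
  For all $a,b:X\to\A$, we have $\csem{a\to b}=\csem{a}\to\csem{b}$.
\end{proposition}

\begin{proof}
  Let $Z:=\{(s,\xi,x)\mid a(x)\subseteq s,~\xi\in b(x)\}$, with
  projections $s:Z\to\A$, $\xi:Z\to\Sigma$ and $f:Z\to X$.
  Lemma~\ref{l:Image} gives
  $\csem{a\to b}=\forall_f(\csem{s}\to\sem{\xi})$. So for $p\in\P X$, the
  inequality $p\le\csem{a\to b}$ is equivalent to
  \begin{equation}\label{e:One}
    f^*p\land\csem{s}~\le~\sem{\xi}\qquad\text{in }\P Z,
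  \end{equation}
  while $p\le\csem{a}\to\csem{b}$ is equivalent to
  \begin{equation}\label{e:Two}
    m_b^*p\land\csem{a\circ m_b}~\le~\sem{\xi_b}\qquad\text{in }\P M_b.
  \end{equation}
  Substitution along $(\xi,x)\mapsto(a(x),\xi,x)$ turns \eqref{e:One} into
  \eqref{e:Two}. Substitution along $(s,\xi,x)\mapsto(\xi,x)$ turns
  \eqref{e:Two} into $f^*p\land\csem{a\circ f}\le\sem{\xi}$. This implies
  \eqref{e:One} by Prop.~\ref{p:Decode}(2), since $s\cle a\circ f$.
\end{proof}

\subsection{Defining the separator}
Let $S:=\{a:1\to\A\mid\csem{a}=\top\}$.

\begin{proposition}\label{p:Represent}
  The set $S$ is a separator, and $(\A,{\cle},{\to},S)$ induces~$\P$.
\end{proposition}

\begin{proof}
  The set $S$ is upwards closed by Prop.~\ref{p:Decode}(2), and closed
  under modus ponens by Prop.~\ref{p:Imp}. By Prop.~\ref{p:Decode}(3), for
  every $c:X\to\A$ we have
  $$\bigmeet c\in S\qquad\text{iff}\qquad\csem{c}=\top.$$
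  By Prop.~\ref{p:Imp}, the maps $\A^2\to\A$ and $\A^3\to\A$ whose meets
  are $\mathbf{K}$ and $\mathbf{S}$ decode to instances of intuitionistic
  tautologies. Hence $\mathbf{K},\mathbf{S}\in S$. Likewise, $a\to b$ is
  valid iff $\csem{a}\le\csem{b}$. The natural surjection $\csem{\_}$
  therefore induces a natural isomorphism $\P_{\A}\cong\P$.
\end{proof}

Together with Fact~\ref{f:ImpReg}, this proves Theorem~\ref{th:Regular}.

\subsection{The case of internal separators}\label{ss:Internal}
Say that a separator is \emph{internal} when it is the set of global
elements of a subobject $S'\subseteq\A$ that satisfies the axioms of a
separator in the internal logic. Say that a tripos $\P$ is \emph{local}
when a predicate $p\in\P1$ equals $\top$ as soon as it restricts to $\top$
on each member of some family of subterminal objects with union~$1$.

\begin{proposition}
  A tripos over a Grothendieck topos is induced by an implicative algebra
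  with an internal separator if and only if it is regular and local.
\end{proposition}

\begin{proof}
  Suppose that the separator comes from $S'\subseteq\A$, and that
  $a:1\to\A$ has a valid restriction to each $U_i$, where
  $\bigcup_iU_i=1$. The global element $\bigmeet_{x:U_i}a$ lies in $S'$
  and equals $a$ over $U_i$. So `$a\in S'$' holds over each $U_i$, hence
  over~$1$. Thus the tripos is local, and it is regular by
  Fact~\ref{f:ImpReg}.

  Conversely, take the algebra of Prop.~\ref{p:Represent} and let
  $S':=\bigcup_{s\in S}\{a\mid s\cle a\}$. This subobject is upwards
  closed and contains every member of $S$. For $s,t\in S$, let
  $st:=\bigmeet\{b\mid s\cle t\to b\}$. Then $s\cle t\to st$, so
  $st\in S$. Internally, $s\cle a\to b$ and $t\cle a$ imply $st\cle b$, so
  $S'$ is closed under modus ponens. Finally, let $a$ be a global element
  of $S'$. The truth values $U_s$ of `$s\cle a$', for $s\in S$, have
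  union~$1$. By Prop.~\ref{p:Decode}(2), $\csem{a}$ restricts to $\top$ on
  each of them, so $a\in S$ by locality.
\end{proof}

\begin{remark}
  Locality can fail even when epimorphisms split. Over
  $\Set^{\mathbb{N}}$, the subobjects of $X$ modulo equality at all but
  finitely many indices form a regular tripos, in which $\bot$ restricts
  to $\top$ on each singleton of~$\mathbb{N}$. So
  Theorems~\ref{th:Regular} and~\ref{th:Presheaf} both require external
  separators.
\end{remark}

\section{Triposes over presheaves}\label{s:Presheaf}

In this section we work in ZFC and fix a small category~$\C$. An
\emph{element} of a presheaf $Y$ is a member of the disjoint union of the
sets $Y(I)$, for $I\in\C$. We write $y\cdot f$ for the restriction of $y$
along $f$, and $\langle y\rangle$ for the subpresheaf generated by~$y$. A
presheaf is \emph{cyclic} when it is generated by one element, that is,
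when it is a quotient of a representable~$\yon I$. We write $\Cyc(Y)$ for
the set of cyclic subpresheaves of~$Y$. The finiteness assumption on $\C$
is not needed before Section~\ref{ss:Cyclic}.

\subsection{Constructing non-implicative triposes}

\begin{proposition}\label{p:Counter}
  For each cyclic presheaf $B$, the functor $\P X:=\Pow(\Hom(B,X))$ is a
  tripos over~$\PC$. It is implicative if and only if $B$ is projective.
\end{proposition}

\begin{proof}
  Since $\Hom(B,\_)$ preserves pullbacks, conditions (1) and (2) of
  Def.~\ref{d:Tripos} are inherited from the powerset functor on $\Set$.
  Let $b\in B(I)$ generate~$B$. We define
  $$\Sigma(J):=\Pow(\C(I,J)),\qquad s\cdot f:=\{g\mid f\circ g\in s\},
    \qquad\tr:=\{k:B\to\Sigma\mid\id_I\in k(b)\}.$$
  Given $p\subseteq\Hom(B,X)$, let $U:=\{h(b)\mid h\in p\}$ and
  $\sigma(x):=\{g\in\C(I,J)\mid x\cdot g\in U\}$ for $x\in X(J)$. Then
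  $\sigma:X\to\Sigma$ is natural. For $h:B\to X$, we have
  $\sigma\circ h\in\tr$ iff $h(b)\in U$ iff $h\in p$, because $h$ is
  determined by $h(b)$. So $\tr$ is generic.

  A map $e$ is a $\P$-cover iff $\Hom(B,e)$ is surjective. Hence $\P$ is
  regular iff $B$ is projective, and Theorem~\ref{th:Regular} applies.
\end{proof}

This proves the implication (1)$\Rightarrow$(2) of
Theorem~\ref{th:Presheaf}.

\subsection{Obtaining covers from the generic predicate}
For the converse, we must show that certain maps without sections are
covers for an unknown tripos. The idea is to present such a map and a split
epimorphism as two pullbacks of a single map, whose codomain is so large
that no code can tell the two pullbacks apart. We fix a presheaf~$\Sigma$.

\begin{definition}\label{d:Split}
  A map $e:X\to Y$ in $\PC$ is \emph{$\Sigma$-split} when there is a map
  $z:Z\to T$ such that, for every $\gamma:T\to\Sigma$, there are
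  $h_0,h_1:Y\to T$ with the following properties:
  \begin{enumerate}
  \item[(i)] $\gamma\circ h_0=\gamma\circ h_1$;
  \item[(ii)] $h_1$ factors through $z$;
  \item[(iii)] the pullback of $z$ along $h_0$ factors through $e$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{l:Split}\leavevmode
  \begin{enumerate}
  \item If a tripos $\P$ has a generic predicate on $\Sigma$, then every
    $\Sigma$-split map is a $\P$-cover.
  \item If $e\circ g$ is $\Sigma$-split, then so is $e$.
  \item Any coproduct of $\Sigma$-split maps is $\Sigma$-split.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1)~Take for $\gamma$ a code of $\exists_z\top$, and let $z_i$ be the
  pullback of $z$ along $h_i$. By Beck--Chevalley,
  $\exists_{z_i}\top=\sem{\gamma\circ h_i}$. The map $z_1$ has a section
  by~(ii), so $\exists_{z_0}\top=\exists_{z_1}\top=\top$ by~(i). By (iii)
  and Lemma~\ref{l:Covers}, $e$ is a $\P$-cover.

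  (2)~The same map $z$ works.

  (3)~Take the coproduct of the witnesses $z_j:Z_j\to T_j$. Given
  $\gamma$, choose $h_{0,j},h_{1,j}$ for its restriction to each $T_j$, and
  let $h_i:=\coprod_jh_{i,j}$. Pullbacks are computed summand by summand.
\end{proof}

Item~(3) is what we gain by working with $\Sigma$-split maps: the axioms of
a tripos say nothing about coproducts of covers.

\subsection{Labelling a presheaf}\label{ss:Label}
All our witnesses come from one construction. A \emph{support function} on
a presheaf $Y$ assigns to each element $y$ a subset $\supp(y)$ of a fixed
set $V$, in such a way that $\supp(y\cdot f)\subseteq\supp(y)$. Each
$s\subseteq V$ then defines a subpresheaf
$$Y[s]~:=~\{y\mid\supp(y)\subseteq s\}.$$
Given a set $K$ of labels, we define a presheaf $T$ by
$$T(I):=\{(y,k)\mid y\in Y(I),~k:\supp(y)\to K\},\qquad
  (y,k)\cdot f:=(y\cdot f,\,k|_{\supp(y\cdot f)}).$$
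Each function $g:V\to K$ gives a map $h_g:Y\to T$, namely
$h_g(y):=(y,g|_{\supp(y)})$. Each set $D\subseteq K^V$ gives a map
$$z_D:=(h_d)_{d\in D}~:~\coprod_{d\in D}Y~\to~T.$$

\begin{fact}\label{f:Label}
  If $d\in D$, then $h_d$ factors through $z_D$. For any $g\in K^V$, the
  pullback of $z_D$ along $h_g$ is the canonical map
  $$\coprod_{d\in D}Y[\{v\mid g(v)=d(v)\}]~\to~Y.$$
\end{fact}

\begin{proof}
  The first claim is clear. For the second, $h_g(y)=h_d(y')$ holds iff
  $y=y'$ and $g,d$ agree on $\supp(y)$.
\end{proof}

When applying this construction to $Y$, we fix an infinite cardinal
$\kappa$ that bounds the number of partial functions from the elements of
$Y$ to the elements of $\Sigma$, and we identify these functions with
members of~$\kappa$. This cardinal is fixed before $K$ and~$D$.

\begin{proposition}[Chains]\label{p:Chain}
  If $Y$ is the union of subpresheaves $Y_0\subseteq Y_1\subseteq\cdots$,
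  then the map $\coprod_{n<\omega}Y_n\to Y$ is $\Sigma$-split.
\end{proposition}

\begin{proof}
  Let $V:=\omega$ and $\supp(y):=\{n\mid y\notin Y_n\}$, which is a finite
  ordinal. Define $\kappa_0:=\kappa$, $\kappa_{n+1}:=2^{\kappa_n}$ and
  $K:=\sup_n\kappa_n$. Since $2^K=\prod_n2^{\kappa_n}\le K^{\aleph_0}$,
  the set $K^{\omega}$ has cardinality $2^K$.

  A colouring $\chi:K^{<\omega}\to\kappa$ induces a function
  $\bar\chi:K^{\omega}\to\kappa^{\omega}$, with
  $\bar\chi(g)(n):=\chi(g|_n)$. There are $2^K$ colourings, and
  $\kappa^{\omega}$ has at most $\kappa_2$ subsets. So at most $2^K$
  subsets of $K^{\omega}$ are inverse images under some $\bar\chi$. By
  Cantor's theorem, some $D\subseteq K^{\omega}$ is not. For every $\chi$
  there are then $g_0\notin D$ and $g_1\in D$ with
  $\bar\chi(g_0)=\bar\chi(g_1)$.

  We claim that $z_D$ is a witness. Given $\gamma:T\to\Sigma$ and
  $k\in K^n$, let $\chi(k)$ be the partial function $y\mapsto\gamma(y,k)$,
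  defined on the elements of support~$n$. Take $g_0,g_1$ as above. The maps
  $h_{g_0},h_{g_1}$ satisfy (i) and (ii) of Def.~\ref{d:Split}. Each
  $d\in D$ differs from $g_0$ at some $n$, and then
  $Y[\{v\mid g_0(v)=d(v)\}]\subseteq Y_n$. This gives (iii), by
  Fact~\ref{f:Label}.
\end{proof}

\subsection{A partition lemma}
To treat supports of bounded finite size, we need a relation of arity $m+1$
that no colouring of arity $m$ can detect. We obtain it from the
ramification method of Erd\H{o}s and Rado~\cite{ER56}, applied to a
sufficiently saturated hypergraph. As usual, $[K]^m$ is the set of
$m$-element subsets of $K$, and $p[s]$ is the image of a set $s$ under a
function~$p$.

\begin{lemma}\label{l:Partition}
  Let $m<\omega$, let $\lambda$ be an ordinal and let $\kappa$ be an
  infinite cardinal. There are an ordinal $K$ and a function
  $R:[K]^{m+1}\to\{0,1\}$ with the following property. For every
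  $\chi:[K]^m\to\kappa$, there are $H_0,H_1\subseteq K$ of order type
  $\lambda$ such that:
  \begin{enumerate}
  \item $\chi$ is constant on $[H_0]^m\cup[H_1]^m$;
  \item $R$ has constant value $i$ on $[H_i]^{m+1}$, for $i=0,1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We argue by induction on $m$. For $m=0$, take $K:=\lambda+\lambda$, let
  $H_0,H_1$ be its two halves, and let $R$ be $i$ on the singletons
  of~$H_i$. Suppose now that $(K,R)$ works for $m$, and let
  $\mu:=2^{\max(|K|,\kappa)}$.

  \smallbreak\noindent\emph{Defining $K'$ and $R'$.}\quad
  Let $K':=(2^{\mu})^+$. Consider the pairs $(M,\rho)$ with
  $M\subseteq K'$, $|M|\le\mu$ and $\rho:[M]^{m+1}\to\{0,1\}$. Each such
  $M$ is bounded in $K'$, and there are at most $2^{\mu}$ pairs for each
  bound. So we can list the pairs as $(M_\eta,\rho_\eta)_{\eta<K'}$. As
  $K'$ is a regular cardinal, there is a strictly increasing sequence
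  $(x_\eta)_{\eta<K'}$ in $K'$ with $x_\eta$ above every member of
  $M_\eta$. We define $R':[K']^{m+2}\to\{0,1\}$ by
  $$R'(t\cup\{x_\eta\}):=\rho_\eta(t)\qquad(t\in[M_\eta]^{m+1}),$$
  and by $0$ elsewhere. This is unambiguous, since $x_\eta$ is the largest
  member of $t\cup\{x_\eta\}$.

  \smallbreak\noindent\emph{Ramification.}\quad
  Let $\chi':[K']^{m+1}\to\kappa$. For $x\in K'$, we define an increasing
  sequence of ordinals $p_x(\alpha)\le x$ by recursion. Suppose that
  $p_x(\beta)<x$ for all $\beta<\alpha$, and let $B$ be the set of these
  values. Then $p_x(\alpha)$ is the least $y$ above every member of $B$
  such that
  \begin{equation}\label{e:Type}
    \begin{aligned}
      \chi'(s\cup\{y\})&=\chi'(s\cup\{x\})&&\text{for all }s\in[B]^m,\\
      R'(t\cup\{y\})&=R'(t\cup\{x\})&&\text{for all }t\in[B]^{m+1}.
    \end{aligned}
  \end{equation}
  It exists because $x$ is a candidate. The recursion stops at the ordinal
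  $\ell(x)$ for which $p_x(\ell(x))=x$. We make two observations.

  First, if $y=p_x(\alpha)$, then $\ell(y)=\alpha$. Indeed, by
  \eqref{e:Type} and induction on $\beta\le\alpha$, the recursions for $x$
  and $y$ have the same candidates at stage $\beta$. So
  $p_y(\beta)=p_x(\beta)$ for all $\beta\le\alpha$.

  Second, a point $x$ with $\ell(x)=\alpha$ is determined by the two
  functions
  $$s\mapsto\chi'(p_x[s]\cup\{x\})\ \text{ on }[\alpha]^m,\qquad
    t\mapsto R'(p_x[t]\cup\{x\})\ \text{ on }[\alpha]^{m+1},$$
  since they suffice to run the recursion up to and including
  stage~$\alpha$. For $\alpha<K$, there are at most $\mu$ such pairs of
  functions. Hence $M:=\{x\mid\ell(x)<K\}$ has at most $\mu$ members.

  \smallbreak\noindent\emph{Finding the two sets.}\quad
  For $t\in[M]^{m+1}$, let $\rho(t):=R(\ell[t])$ if $\ell$ is injective on
  $t$, and $\rho(t):=0$ otherwise. Take $\eta$ with
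  $(M,\rho)=(M_\eta,\rho_\eta)$, and let $x:=x_\eta$. Since $x\notin M$,
  the sequence $p_x$ restricts to a strictly increasing function $p$ on
  $K$ with values below $x$. By the first observation,
  $\ell(p(\alpha))=\alpha$, so $p$ has its values in~$M$.

  Apply the induction hypothesis to $\chi(s):=\chi'(p[s]\cup\{x\})$, and
  let $H_0,H_1\subseteq K$ be the resulting sets. Let $s\in[K]^m$ and
  $t\in[K]^{m+1}$. By \eqref{e:Type}, for $\beta\in K$ we have
  \begin{align*}
    \chi'(p[s\cup\{\beta\}])&=\chi'(p[s]\cup\{x\})=\chi(s)
      &&\text{if $\beta$ is above $s$},\\
    R'(p[t\cup\{\beta\}])&=R'(p[t]\cup\{x\})=\rho(p[t])=R(t)
      &&\text{if $\beta$ is above $t$}.
  \end{align*}
  Therefore $p[H_0]$ and $p[H_1]$ satisfy (1) and (2) for $\chi'$
  and~$R'$.
\end{proof}

\begin{proposition}[Bounded supports]\label{p:Bounded}
  Let $m<\omega$, and let $Y$ carry a support function such that
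  $|\supp(y)|\le m$ for all $y$. Then the following map is $\Sigma$-split:
  $$\coprod_{s\subseteq V,~|s|\le m}Y[s]~\to~Y.$$
\end{proposition}

\begin{proof}
  We may assume that $V$ is an ordinal. Take $K$ and $R$ from
  Lemma~\ref{l:Partition}, with $\lambda$ the ordinal sum $V+m$. Let $D$
  be the set of injections $d:V\to K$ such that $R$ equals $1$ on all
  $(m+1)$-element subsets of the range of $d$. We claim that $z_D$ is a
  witness.

  Let $\gamma:T\to\Sigma$. For $u\in[K]^m$, let $\chi(u)$ be the function
  $y\mapsto\gamma(y,k_{y,u})$, where $k_{y,u}$ is the increasing bijection
  from $\supp(y)$ onto an initial segment of~$u$. Take $H_0,H_1$ for
  $\chi$, and let $g_i$ be the increasing bijection from $V$ onto $H_i$
  minus its last $m$ members.

  For each $y$, we can use these last members to extend $g_i[\supp(y)]$ to
  a set $u_i\in[H_i]^m$ of which it is an initial segment. Then
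  $$\gamma(h_{g_0}(y))=\chi(u_0)(y)=\chi(u_1)(y)=\gamma(h_{g_1}(y)),$$
  which is (i) of Def.~\ref{d:Split}. Condition (ii) holds because
  $g_1\in D$. Finally, $g_0$ agrees with any $d\in D$ at no more than $m$
  points, for otherwise $R$ would be both $0$ and $1$ on some set. This
  gives (iii), by Fact~\ref{f:Label}.
\end{proof}

\begin{corollary}[Finite unions]\label{c:Finite}
  If $Y$ is the union of subpresheaves $B_1,\ldots,B_r$, then the map
  $\coprod_jB_j\to Y$ is $\Sigma$-split.
\end{corollary}

\begin{proof}
  If $r=0$, take $Z$ and $T$ empty. Otherwise, let $V:=\{1,\ldots,r\}$ and
  $\supp(y):=\{j\mid y\notin B_j\}$. Supports have at most $r-1$ members,
  and $Y[s]\subseteq B_j$ whenever $j\notin s$. Apply
  Prop.~\ref{p:Bounded} with $m=r-1$, and then Lemma~\ref{l:Split}(2).
\end{proof}

\subsection{Covering a presheaf by its cyclic parts}\label{ss:Cyclic}
We now assume that each object of $\C$ has finitely many sieves. Then each
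cyclic presheaf has finitely many subpresheaves, since these embed by
inverse image among the subpresheaves of a representable. Let $\P$ be any
tripos over $\PC$, with a generic predicate on~$\Sigma$.

\begin{proposition}\label{p:Cyclic}
  For every presheaf $Y$, the map $\coprod_{B\in\Cyc(Y)}B\to Y$ is a
  $\P$-cover.
\end{proposition}

\begin{proof}
  Let $V:=\Cyc(Y)$ and $\supp(y):=\Cyc(\langle y\rangle)$. This is a
  support function with finite values, so $Y$ is the increasing union of
  the subpresheaves $Y_n:=\{y:|\supp(y)|\le n\}$. Letting $s$ range over
  the subsets of $V$ of size at most $n$, we consider the maps
  $$\coprod_{n,s}~\coprod_{B\in\Cyc(Y_n[s])}B
    ~\xrightarrow{~e_3~}~\coprod_{n,s}Y_n[s]
    ~\xrightarrow{~e_2~}~\coprod_nY_n
    ~\xrightarrow{~e_1~}~Y.$$
  The map $e_1$ is $\Sigma$-split by Prop.~\ref{p:Chain}. The map $e_2$ is
  a coproduct of $\Sigma$-split maps by Prop.~\ref{p:Bounded}. So is
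  $e_3$, by Coro.~\ref{c:Finite}: indeed $\Cyc(Y_n[s])\subseteq s$ is
  finite, because $\langle y\rangle\in\supp(y)$ for all $y$. By
  Lemma~\ref{l:Split}, all three maps are $\P$-covers. Their composite
  factors through $\coprod_{B\in\Cyc(Y)}B\to Y$, which is thus a
  $\P$-cover by Lemma~\ref{l:Covers}.
\end{proof}

It follows that a single map, independent of $\P$, decides whether $\P$ is
implicative. Let $e_{\C}$ be the coproduct of the quotient maps
$\yon I\to\yon I/{\sim}$, for all objects $I$ of $\C$ and all congruences
$\sim$ on $\yon I$.

\begin{corollary}\label{c:Test}
  The tripos $\P$ is implicative if and only if $e_{\C}$ is a $\P$-cover.
\end{corollary}

\begin{proof}
  The condition is necessary by Fact~\ref{f:ImpReg}. Suppose that it
  holds, and let $e:X\to Y$ be an epimorphism. For each $B\in\Cyc(Y)$,
  choose an isomorphism $B\cong\yon I_B/{\sim_B}$. The resulting map
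  $\coprod_B\yon I_B\to\coprod_BB$ is a pullback of $e_{\C}$, hence a
  $\P$-cover. By Prop.~\ref{p:Cyclic}, the composite
  $\coprod_B\yon I_B\to Y$ is a $\P$-cover too. Its domain is projective,
  so it factors through $e$, and $e$ is a $\P$-cover. Thus $\P$ is
  regular, and Theorem~\ref{th:Regular} applies.
\end{proof}

If all cyclic presheaves are projective, then $e_{\C}$ has a section, so
every tripos is implicative by Coro.~\ref{c:Test}. If $\C$ is a poset with
finite principal ideals, then each object has finitely many sieves.
Moreover, the representables are subterminal and have no proper quotient,
so every cyclic presheaf is representable, hence projective. This finishes
the proof of Theorem~\ref{th:Presheaf}.

\begin{remarks}
  (1)~The terminal $G$-set (for a group $G\neq1$) and the simplicial
  circle $\Delta^1/\partial\Delta^1$ are cyclic and not projective. By
  Prop.~\ref{p:Counter}, they give the counterexamples announced in the
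  introduction.\par
  (2)~The internal axiom of choice holds in $G$-sets, and it fails in the
  topos of trees, which is not Boolean. So it is neither sufficient nor
  necessary for all triposes over a topos to be implicative.\par
  (3)~We do not know whether the finiteness assumption can be dropped from
  Theorem~\ref{th:Presheaf}, nor whether every tripos over a localic topos
  is implicative.
\end{remarks}

\section{The case of $\Set$-based triposes}\label{s:Set}

We finally examine the hypotheses of Miquel's theorem over its original
base. In this section we work in ZF.

\subsection{Weakening the Beck--Chevalley condition}
The proof in~\cite{Miq20b} uses Beck--Chevalley for general pullbacks, and
it is noted there that other authors~\cite{Pit02} only require it for
pullbacks of product projections. Over $\Set$, the weaker requirement is
enough.

\begin{proposition}
  Let $\P:\Set^{\op}\to\HA$ satisfy conditions (1) and (3) of
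  Def.~\ref{d:Tripos}, and condition (2) for pullbacks of product
  projections. Then $\P$ is a tripos. In particular, under (AC) it is
  implicative.
\end{proposition}

\begin{proof}
  By taking adjoints, the equation for $\exists$ in a square is equivalent
  to the equation for $\forall$ in the transposed square. So the squares
  that satisfy both equations are closed under transposition, as well as
  under pasting. Every function is an injection followed by a projection.
  Hence every pullback is pasted from three pullbacks of projections and
  one pullback of two injections, and it suffices to prove the equation
  for $\exists$ in squares of the last kind.

  Let $u:U\to X$ and $v:V\to X$ be inclusions, and let $i,j$ be the
  inclusions of $W:=U\cap V$ into $U,V$. We want
  $v^*\exists_up=\exists_ji^*p$ for $p\in\P U$. Extending a code of $p$,
  we write $p=u^*\bar p$. Since substitution preserves implication, the
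  Frobenius law holds, so
  $$v^*\exists_up=v^*\bar p\land v^*\exists_u\top\qquad\text{and}\qquad
    \exists_ji^*p=v^*\bar p\land\exists_j\top.$$
  We have $\exists_j\top\le v^*\exists_u\top$ by adjunction. For the
  reverse inequality, it suffices to find $r\in\P X$ with $u^*r=\top$ and
  $v^*r=\exists_j\top$.

  If $W$ is empty, then $\P W$ has one element, as there is only one code,
  and so $\exists_j\top=\bot$. We get $r$ by joining a code of $\bot$ on
  $V$ with a code of $\top$ on $X\setminus V$. Otherwise, take $w\in W$,
  and let $\rho:X\to V$ be the identity on $V$ and $w$ elsewhere. Then
  $r:=\rho^*\exists_j\top$ works, because $\rho\circ v=\id$ and
  $\rho\circ u$ factors through~$j$.
\end{proof}

\subsection{The role of the axiom of choice}
Blass's axiom of \emph{small violations of choice} (SVC) asserts that there
is a set $Q$ such that every non-empty set is a surjective image of
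$Q\times\alpha$ for some ordinal~$\alpha$. If ZF is consistent, then so is
$\mathrm{ZF}+\mathrm{SVC}+\neg\mathrm{AC}$~\cite{Bla79}. The argument below
uses a \emph{generic proof} in the sense of Menni~\cite{Men03}. The link
between this notion and choice principles is discussed in~\cite{nLab}, and
we claim only its application to implicative algebras.

\begin{proposition}
  In $\mathrm{ZF}+\mathrm{SVC}$, the statement that every tripos over
  $\Set$ is implicative is equivalent to (AC). It is therefore not
  provable in ZF, if ZF is consistent.
\end{proposition}

\begin{proof}
  (AC) implies the statement by Theorem~\ref{th:Regular}. For the
  converse, let $T:=\Pow(Q)$. Every set $Z$ embeds in some $T\times\alpha$:
  given a surjection $q:Q\times\alpha\to Z$, send $z$ to
  $(\{s\mid q(s,\beta)=z\},\beta)$, where $\beta$ is least such that the
  first component is non-empty.

  Preorder the functions with codomain $X$ by factorization. Given
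  $f:Z\to X$, we may assume that $Z\subseteq T\times\alpha$. Define
  $\sigma:X\to\Pow(T)$ by
  $$\sigma(x):=\{t\mid\text{$(t,\beta)\in f^{-1}(x)$ for some $\beta$}\}.$$
  Then $f$ and the projection $\{(t,x)\mid t\in\sigma(x)\}\to X$ factor
  through each other: forget $\beta$ in one direction, and take the least
  suitable $\beta$ in the other. So the poset reflection $\P X$ of this
  preorder can be formed as a quotient of the set $\Pow(T)^X$.

  With pullback as substitution, $\P$ is a tripos. Its connectives and
  quantifiers are given by fibrewise sums, products and function sets, and
  the membership relation over $\Pow(T)$ is generic by the preceding
  paragraph. Since $\exists_e\top$ is the class of $e$, the $\P$-covers
  are exactly the functions that have a section. If $\P$ is implicative,
  then every surjection has a section, by Fact~\ref{f:ImpReg}.
\end{proof}

\end{document}
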